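\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propos}[equation]{Proposition}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bL}{\overline\Lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the gamma limit for a stationary silo
with absorbing walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We consider the uniform q-model of a silo of width $N$ with absorbing walls.
Barros, Ferrari, Garcia and Mart\'{\i}nez (2002) proved that the stationary
weights near site $[rN]$, divided by $N^2$, are asymptotically independent
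gamma variables of shape $2$ and mean $r(1-r)$. We give a short and
self-contained proof. We subtract from the silo a weightless silo whose
coordinates are exactly independent gamma variables, and bound the second
moment of the difference by induction on the layers. The infinite system and
the classification of its invariant measures are not needed. The same
induction gives the $O(N^3)$ bounds on the covariances, a rate of convergence,
and the gamma limit at any diverging distance from the walls.

\vskip 3mm
{\bf Key words:} q-model, silo, local equilibrium, coupling.

{\bf AMS Classification:} 60K35, 82C22

\section{Introduction}

The uniform q-model describes how weight travels down a silo made of layers of
$N$ grains. A grain adds its own weight, a random variable of mean one, to what
it receives from above. It cuts the total at a uniform point and passes the two
pieces to its two neighbors in the next layer. A piece passed to a wall is
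lost. In the stationary regime the weight $W(i)$ carried at site $i$ has mean
$w(i)=i(N+1-i)$. The main theorem of Barros, Ferrari, Garcia and
Mart\'{\i}nez (2002) says that around site $[rN]$ the variables $W(i)/N^2$
converge to independent gamma variables of shape $2$ and mean $r(1-r)$.

Their proof, the only one we know of, goes through the weightless silo on $\Z$.
They show that subsequential limits are invariant for that process, and they
compare silos of three different widths to get translation invariance.
Adapting the method of Liggett (1976), they prove that every measure with both
invariances is a mixture of gamma products. Finally they exclude nontrivial
mixtures with a covariance bound, obtained from an auxiliary random walk in the
plane.

Our observation is that a covariance computation alone proves the theorem, if
it is done for a different process. Let $G$ be a silo of weightless grains that
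uses the same cuts as $W$ and is fed from the walls, in such a way that its
coordinates are independent gamma variables of mean one. The dynamics is
linear, so for each constant $\rho$ the difference $D=W-\rho G$ evolves between
the walls by the same rule as $W$. Its mean is $w-\rho$, and an induction on the
layers shows that, for $0\le\rho\le\max w$,
\[
\Var D(i)\;=\;\tfrac12\,(w(i)-\rho)^2+O(N^3).
\]
Now choose $\rho=w(i)$. Both the mean and the main term of the variance vanish,
so $W(i)=w(i)G(i)+O(N^{3/2})$ in mean square. Since the same $G$ serves for all
sites, this gives the gamma law and the independence together.

The model and its invariant gamma products are due to Liu {\it et al.} (1995)
and Coppersmith {\it et al.} (1996). For $\rho=0$, the recursion of
Lemma~\ref{rec} is, up to a constant factor, the one of Barros {\it et al.}
(2002); we derive it again, for all $\rho$. Second moments of the difference of
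two coupled linear systems go back to Liggett and Spitzer (1981). For a related
model of heat conduction, Kipnis, Marchioro and Presutti (1982) proved local
equilibrium by duality, using moments of all orders. The work closest to ours
is that of De Masi, Ferrari and Gabrielli (2023). They couple that model with
an equilibrium copy refreshed at the boundary, as we do, and bound correlations
by a function of the type used in Proposition~\ref{key}. They obtain an exact
representation of the stationary measure as a mixture of products. Here the
weights of the grains rule out a mixture of gamma products in general: for
$N=1$ the stationary law is the law of one grain, which is arbitrary. Mean
square approximation by a mean profile times a stationary field is also known
for walks and diffusions in space-time random environments; see Dunlap and Gu
(2021) and the references there.

\section{Definitions and results}

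Let $U_t(i)$ and $V_t(i)$, $t,i\in\Z$, be independent random variables. The
$U_t(i)$ are uniform in $[0,1]$. The $V_t(i)$ are nonnegative and identically
distributed, with mean $1$ and variance $\alpha<\infty$. For $N\ge1$ put
\[
L:=N+1,\qquad \Lambda:=\{1,\dots,N\},\qquad \bL:=\{0,\dots,L\},\qquad
K:=(2+\alpha)L .
\]
The silo is the Markov chain on $[0,\infty)^\Lambda$ given by
\begin{equation}\label{silo}
W_{t+1}(i)=V_{t+1}(i)+U_t(i+1)\,W_t(i+1)+(1-U_t(i-1))\,W_t(i-1),
\quad i\in\Lambda,
\end{equation}
with $W_t(0)=W_t(L)=0$ and with $W_0$ independent of $(U_t,V_{t+1})_{t\ge0}$.
The profile $w(i):=i(L-i)$, $i\in\bL$, takes values in $[0,L^2/4]$ and
satisfies
\begin{equation}\label{prof}
w(i\pm1)=w(i)-1\pm(L-2i),\qquad i\in\Lambda.
\end{equation}

We prove the three theorems of Barros {\it et al.} (2002), the last two in a
stronger form.

\begin{thm}\label{exist}
The chain \eqref{silo} has exactly one invariant probability measure $\mu^N$.
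Its mean is $w$, and $W_t$ converges in law to $\mu^N$ from every initial
condition.
\end{thm}

Write $\sigma^N(i,j)$ for the covariance of the coordinates $i$ and $j$ under
$\mu^N$.

\begin{thm}\label{cov}
For $1\le i\le j\le N$,
\[
\Bigl|\sigma^N(i,j)-\tfrac12\,w(i)^2\,\one\{i=j\}\Bigr|
\;\le\;\tfrac32\,K\,i(L-j)\;\le\;\tfrac38\,(2+\alpha)(N+1)^3 .
\]
\end{thm}

Let Gamma$(2,2/\rho)$ be the gamma law of shape $2$ and mean $\rho$, and let
$\nu_\rho$ be the product measure on $[0,\infty)^\Z$ with this marginal. The
main theorem is the following.

\begin{thm}\label{main}
Let $W^N$ have law $\mu^N$, extended by zero outside $\Lambda$. For every
$r\in(0,1)$, the law of $\bigl(W^N([rN]+\ell)/N^2:\ell\in\Z\bigr)$ converges
weakly to $\nu_{r(1-r)}$ as $N\to\infty$.

Moreover, for each $N$ one can couple $W^N$ with independent
{\rm Gamma}$(2,2)$ variables $G^N(i)$, $i\in\Lambda$, so that
\begin{equation}\label{rate}
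\E\Bigl(\frac{W^N(i)}{w(i)}-G^N(i)\Bigr)^2
\;\le\;\frac32\,(2+\alpha)\Bigl(\frac1i+\frac1{N+1-i}\Bigr),
\qquad i\in\Lambda.
\end{equation}
\end{thm}

Section~\ref{s3} contains the proof of Theorem~\ref{exist}. In
Section~\ref{s4} we construct the weightless silo and prove the second moment
estimate, with Theorem~\ref{cov} as a by-product. Theorem~\ref{main} is
deduced from that estimate in Section~\ref{s5}.

\section{The stationary silo}\label{s3}

We use the standard construction from the infinite past; see for instance
Diaconis and Freedman (1999).

\paragraph{Proof of Theorem \ref{exist}}
In terms of row vectors indexed by $\Lambda$, equation \eqref{silo} reads
$W_{t+1}=V_{t+1}+W_t\bU_t$. Here $\bU_t$ is the substochastic $N\times N$
matrix with $\bU_t(k,k-1)=U_t(k)$, $\bU_t(k,k+1)=1-U_t(k)$ and zeros elsewhere.
Its mean $P$ is the transition matrix of the simple random walk killed outside
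$\Lambda$, so $P^n\to0$. By \eqref{prof} we have $w=\one+wP$, where $\one$ is
the vector of ones, and hence $w=\sum_{n\ge0}\one P^n$. Therefore the series of
nonnegative terms
\begin{equation}\label{series}
W^*_t:=V_t+\sum_{s<t}V_s\,\bU_s\cdots\bU_{t-1}
\end{equation}
has mean $w$ and is almost surely finite. It solves \eqref{silo}, its law
$\mu^N$ does not depend on $t$, and $W^*_0$ is independent of
$(U_t,V_{t+1})_{t\ge0}$. Thus $\mu^N$ is invariant. For any other initial
condition,
\begin{equation}\label{forget}
W_t-W^*_t=(W_0-W^*_0)\,\bU_0\cdots\bU_{t-1}.
\end{equation}
The matrix product has entries in $[0,1]$ and mean $P^t\to0$, so
$W_t-W^*_t\to0$ in probability. This gives the convergence to $\mu^N$, and
with it uniqueness. \qed

\section{Comparison with a weightless silo}\label{s4}

Take independent Gamma$(2,2)$ variables $G_0(i)$, $i\in\bL$, and
$G_t(0),G_t(L)$, $t\ge1$, independent of all the $U$ and $V$. They have density
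$4xe^{-2x}$, mean $1$ and second moment $3/2$. Define
\begin{equation}\label{G}
G_{t+1}(i):=U_t(i+1)\,G_t(i+1)+(1-U_t(i-1))\,G_t(i-1),\qquad i\in\Lambda.
\end{equation}

\begin{lemma}\label{gamma}
For each $t\ge0$, the variables $G_t(i)$, $i\in\bL$, are independent with law
{\rm Gamma}$(2,2)$.
\end{lemma}

\proof
Assume this at time $t$. The change of variables $(a,b)=(ux,(1-u)x)$ turns
$4xe^{-2x}\,dx\,du$ into $4e^{-2a-2b}\,da\,db$. So the variables
$U_t(k)G_t(k)$ and $(1-U_t(k))G_t(k)$, $k\in\bL$, are independent exponentials
of mean $1/2$. In \eqref{G} each site of $\Lambda$ adds two of them, and none
is used twice. The two values at the walls are fresh. \qed

Start the silo from $W_0(i):=w(i)G_0(i)$. Then $W_t$ is square integrable and,
since $w=\one+wP$, it has mean $w$ for all $t$. Fix $\rho\in[0,L^2/4]$ and put,
for $i\in\bL$,
\[
D_t(i):=W_t(i)-\rho\,G_t(i),\qquad m(i):=\E D_t(i)=w(i)-\rho .
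\]
By linearity, $D_t$ satisfies equation \eqref{silo} at every $i\in\Lambda$. For
$i,j\in\bL$ define
\begin{equation}\label{R}
R_t(i,j):=
\begin{cases}
\Cov(D_t(i),D_t(j)), & i\ne j,\\[1mm]
\tfrac23\,\E [D_t(i)^2]-m(i)^2, & i=j.
\end{cases}
\end{equation}

\begin{lemma}\label{rec}
We have $R_t(i,j)=0$ if $t=0$ or if one of $i,j$ belongs to $\{0,L\}$. For
$i,j\in\Lambda$,
\begin{align}
4R_{t+1}(i,j)&=\sum_{k=i\pm1}\ \sum_{l=j\pm1}R_t(k,l),\qquad i\ne j,
\label{off}\\
3R_{t+1}(i,i)&=\sum_{k=i\pm1}R_t(k,k)+R_t(i-1,i+1)+h(i),
\label{diag}
\end{align}
where $h(i):=2\alpha+\frac12m(i-1)^2+\frac12m(i+1)^2-m(i)^2$.
\end{lemma}

\proof
If $t=0$ or $i\in\{0,L\}$, then $D_t(i)=m(i)G_t(i)$, and this variable is
independent of the other coordinates of $D_t$. Since $\E[G_t(i)^2]=3/2$ and
$R_t$ is symmetric, the first claim follows.

Call $U_t(k)D_t(k)$ and $(1-U_t(k))D_t(k)$ the two \emph{pieces} of site $k$.
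The vectors $D_t$, $U_t$ and $V_{t+1}$ are independent, and a uniform variable
$U$ has $\E[U^2]=1/3$ and $\E[U(1-U)]=1/6$. Hence a piece of site $k$ has
variance
\[
\tfrac13\,\E[D_t(k)^2]-\tfrac14m(k)^2=\tfrac12R_t(k,k)+\tfrac14m(k)^2 .
\]
Two different pieces, of sites $k$ and $l$, have covariance $\frac14R_t(k,l)$.
For $k\ne l$ this holds because the two fractions are independent with mean
$1/2$. For $k=l$ the covariance is
$\frac16\E[D_t(k)^2]-\frac14m(k)^2=\frac14R_t(k,k)$.

Now $D_{t+1}(i)$ is the sum of $V_{t+1}(i)$, a piece of $i-1$ and a piece of
$i+1$, and different sites receive different pieces. This proves \eqref{off}.
It also gives
\[
\Var D_{t+1}(i)=\alpha+\sum_{k=i\pm1}\Bigl(\tfrac12R_t(k,k)+\tfrac14m(k)^2\Bigr)
+\tfrac12R_t(i-1,i+1).
\]
By \eqref{R} the left side equals $\frac32R_{t+1}(i,i)+\frac12m(i)^2$.
Multiplying by $2$ we get \eqref{diag}. \qed

\begin{propos}\label{key}
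For all $\rho\in[0,L^2/4]$, $t\ge0$ and $i,j\in\bL$,
\[
|R_t(i,j)|\;\le\;K\,i\,(L-j).
\]
\end{propos}

\proof
By \eqref{prof}, $h(i)=2\alpha+1+(L-2i)^2-2m(i)$. For $i\in\Lambda$ we have
$1+(L-2i)^2\le L^2$ and $|m(i)|\le L^2/4$, so
$|h(i)|\le2\alpha+\frac32L^2\le KL$.

We use induction on $t$. The bound holds at $t=0$ and at the walls, where $R_t$
vanishes. Assume it at time $t$, for all pairs in either order, and let
$i,j\in\Lambda$. If $i\ne j$, it holds at time $t+1$ by \eqref{off}, because
the average of $k(L-l)$ over $k=i\pm1$, $l=j\pm1$ is $i(L-j)$. If $i=j$, we use
\[
w(i-1)+w(i+1)=2w(i)-2,\qquad (i-1)(L-i-1)=w(i)-L+1
\]
in \eqref{diag} and obtain
\[
3\,|R_{t+1}(i,i)|\;\le\;K\bigl(3w(i)-L-1\bigr)+KL\;\le\;3K\,i(L-i).
\]
This completes the induction. \qed

The next proof is not needed for Theorem~\ref{main}.

\paragraph{Proof of Theorem \ref{cov}}
Take $\rho=0$. Then $R_t(i,j)=\Cov(W_t(i),W_t(j))$ for $i\ne j$, and
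$\frac32R_t(i,i)=\Var W_t(i)-\frac12w(i)^2$. By Proposition~\ref{key} the
covariances of $W_t$ satisfy the stated bounds for all $t$. In particular $W_t$
is bounded in mean square, so its limit law $\mu^N$ has finite second moments.
Each coordinate of \eqref{forget} is then dominated by the square integrable
variable $\sum_k|W_0(k)-W^*_0(k)|$, and hence tends to zero in mean square. So
the covariances of $W_t$ converge to $\sigma^N$. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

\paragraph{The coupling}
Fix $i\in\Lambda$ and apply Proposition~\ref{key} with $\rho=w(i)$. Then
$m(i)=0$, and so
\begin{equation}\label{close}
\E\bigl(W_t(i)-w(i)G_t(i)\bigr)^2=\tfrac32R_t(i,i)\le\tfrac32K\,w(i),
\qquad t\ge0.
\end{equation}
The pair $(W_t,G_t)$ does not depend on $\rho$, so it satisfies \eqref{close}
for all $i\in\Lambda$. By Theorem~\ref{exist} and Lemma~\ref{gamma}, each of
its two components converges in law as $t\to\infty$. The pairs are therefore
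tight; let $(W^N,G^N)$ be a limit in law along a subsequence. Then $W^N$ has
law $\mu^N$ and the $G^N(i)$ are independent Gamma$(2,2)$ variables. The bound
\eqref{close} passes to the limit, because the integrand is a nonnegative
continuous function. Dividing by $w(i)^2$ and using $L/w(i)=1/i+1/(L-i)$ we get
\eqref{rate}.

\paragraph{The limit}
Fix $r\in(0,1)$ and $\ell\in\Z$, and let $i=[rN]+\ell$, which belongs to
$\Lambda$ for large $N$. As $N\to\infty$ we have $w(i)/N^2\to r(1-r)$, and the
right side of \eqref{rate} tends to zero. Hence
\[
\frac{W^N([rN]+\ell)}{N^2}-r(1-r)\,G^N([rN]+\ell)\longrightarrow0
\quad\hbox{in mean square.}
\]
For $\ell$ in any finite set, the variables $r(1-r)G^N([rN]+\ell)$ are
independent with law Gamma$(2,2/(r(1-r)))$. So the finite dimensional
distributions converge to those of $\nu_{r(1-r)}$, which is weak convergence on
$[0,\infty)^\Z$. \qed

\paragraph{Two extensions}
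First, \eqref{rate} shows that the variables $W^N(i)/w(i)$ converge to
independent Gamma$(2,2)$ variables around any sequence of sites whose distance
to the walls tends to infinity, however slowly.

Second, the weak limit in Theorem~\ref{main} holds even if $\alpha=\infty$.
Section~\ref{s3} uses only the mean of $V$. Replacing each weight $V$ by the
bounded weight $V'=(V\wedge M)/\E(V\wedge M)$ in \eqref{series} changes
$W^*_0(i)/N^2$ by a variable whose mean absolute value is at most
$N^{-2}w(i)\,\E|V-V'|\le\E|V-V'|$. This tends to zero as $M\to\infty$,
uniformly in $N$ and $i$, while for each $M$ the modified silo has the limit
$\nu_{r(1-r)}$.

\end{document}
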